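\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\FF}{\mathbb F}
\newcommand{\ee}{\mathbf e}
\newcommand{\uu}{\underline u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\begin{center}
{\LARGE A short proof of Pellarin's theorem\\[4pt]
on the values of Hecke-Mahler series.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
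\end{center}

\vspace{10pt}

\noindent{\footnotesize {\bf Abstract.}
Pellarin determined exactly when the values at algebraic points of the
two-variable Hecke-Mahler series of a quadratic irrational are algebraically
independent. We give a short, self-contained proof of his theorem. Its only
Diophantine input is Liouville's inequality.}

{\footnotesize\tableofcontents}

\section{Introduction, results.}

For an irrational $\theta>0$, the {\em Hecke-Mahler series}
\[
f(u,v)=\sum_{l\ge1}\sum_{h=1}^{[l\theta]}u^lv^h
\]
converges absolutely on
$\cD=\{(u,v)\in(\CC^\times)^2:\ |u|<1,\ |u||v|^\theta<1\}$.
Suppose that $\theta$ is quadratic. The transcendence of values of $f$ at
algebraic points goes back to Mahler \cite{Mah}. Loxton and van der Poorten
\cite{LP} proved algebraic independence at sufficiently independent points,
and Masser \cite{Mas99} settled the case of the line $v=1$.

\begin{theorem}[Masser]
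The values $f(u,1)$, for $u$ algebraic with $0<|u|<1$, are algebraically
independent over $\QQ$.
\end{theorem}

On the whole of $\cD$ there are relations. For instance, the four values
$f(\pm u,\pm v)$ add up to $4f(u^2,v^2)$, and the functional equation of $f$
gives others. Pellarin \cite{Pel} found the exact condition for independence,
which he called semi-freeness; this is theorem \ref{main} below. See also his
announcement \cite{PelCR} and his separate account of the rank one case
\cite{PelI}.

The proof in \cite{Pel} invokes four substantial results: the criterion of
Loxton and van der Poorten \cite{LP}, Masser's vanishing theorem \cite{Mas82},
a theorem of Kubota \cite{Kub}, and Baker's theorem. To meet their hypotheses
it constructs a positive basis of a module of points, and it studies
rationality through a twin series and a reduction to rank one. I know of no
other proof of the full theorem. Mahler's method in several variables has
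since been developed much further \cite{AF1,Bre,NTT},\footnote{I have not had
access to the full text of \cite{NTT}.} but its general theorems still require
an admissible point, and one still has to prove that the functions are
independent.

The present proof uses none of these results or constructions. It rests on
three observations.
\begin{enumerate}
\item The coefficients of $f$ jump across an irrational line. There are two
far-away places where they look the same except at a single point. This is
incompatible with a linear recurrence, and gives linear independence modulo
rational functions in any rank (lemma \ref{jump}).
\item Mahler's method only needs exponents lying in a convex cone. So no
positive basis has to be found.
\item If the partial sums of the series are treated as extra coordinates, the
only zero estimate needed concerns polynomials, not power series. A $p$-adic
argument supplies it (lemma \ref{skolem} and proposition \ref{dense}).
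\end{enumerate}

Several ingredients are borrowed. The use of the quadratic field, which goes
back to Hecke \cite{Hec}, the form of the functional equation, and the ideas
behind lemma \ref{descent} and proposition \ref{easy} are taken from
\cite{Pel}. Lemma \ref{jump} is in the spirit of the classical comparison of
upper and lower mechanical words \cite[Ch.~2]{Lot}. Lemma \ref{skolem} is an
instance of Skolem's method \cite{Sko}. Lemma \ref{fixed} and the minimal
relation in proposition \ref{dense} follow the usual Ostrowski-type reasoning
of \cite{Kub} and \cite[Ch.~3]{Nis}. The auxiliary function, with its extra
variables and the ideal of an orbit, is adapted from Adamczewski and Faverjon
\cite{AF2}, who build on Mahler, Kubota, Loxton, van der Poorten and Nishioka.

\subsection{Semi-free tuples.}

As in \cite{Pel}, we assume $0<\theta<1$ and $\theta'<-1$, where $\nu'$ denotes
the conjugate of $\nu\in K=\QQ(\theta)\subset\RR$. The appendix removes this
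assumption.

\subsubsection{Exponential coordinates.}

Make $\CC^2$ a $K$-vector space by $\nu\cdot(a,b)=(\nu a,\nu'b)$, and identify
$\nu\in K$ with $(\nu,\nu')\in\CC^2$. For $z=(a,b)$ put
\[
\tr z=a+b,\qquad \ee(z)=\exp(2\pi i\tr z),\qquad y(z)=\Im a,\qquad y'(z)=\Im b.
\]
Thus, for $\nu\in K$,
\begin{equation}\label{modulus}
|\ee(\nu z)|=\exp\bigl(-2\pi(\nu y(z)+\nu'y'(z))\bigr).
\end{equation}
Let $M=\ZZ\theta^{-1}+\ZZ$, let $S=\{\beta\in K:\beta M\subset M\}$ be its
order, and let $M^*$ be the dual of $M$ for the trace. It is an $S$-module.
With $\delta=\theta^{-1}-\theta'^{-1}>0$, the basis of $M^*$ dual to
$(\theta^{-1},1)$ is $B_0^*=1/\delta$, $B_1^*=-1/(\theta'\delta)$. The map
\[
\Phi(z)=(\ee(B_0^*z),\ee(B_1^*z))
\]
is a homomorphism from $\CC^2$ onto $(\CC^\times)^2$ with kernel $M$. It is
the map $\Phi_0$ of \cite{Pel}. If $(u,v)=\Phi(z)$ and $\nu=lB_0^*+hB_1^*\in
M^*$, then
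\begin{equation}\label{dictionary}
u^lv^h=\ee(\nu z),\qquad \nu+\nu'=h,\qquad \delta\nu'=h/\theta-l,
\end{equation}
\begin{equation}\label{domain}
\log|u|=-2\pi(y(z)-y'(z))/\delta,\qquad \log(|u||v|^\theta)=-2\pi\theta y(z).
\end{equation}

\subsubsection{The definition.}

Let $\uu_1,\dots,\uu_m\in\cD$. If $\Phi(z_j)=\uu_j$, then $y(z_j)>0$, so
$z_j\notin K$. Put $i$ and $j$ in the same {\em class} if $Kz_i+K=Kz_j+K$.
For each class $J$ we can choose $\xi_J\in\CC^2$, and for $j\in J$ elements
$\alpha_j\in K$ and $\beta_j\in S\setminus\{0\}$, such that
\begin{equation}\label{data}
\uu_j=\Phi(\alpha_j+\beta_j\xi_J).
\end{equation}
We write $\xi_j=\xi_J$ for $j\in J$. Define $\varphi_j:K\to\CC$ by
\[
\varphi_j(\mu)=\ee(\mu\alpha_j/\beta_j)\ \text{ if }\mu\in\beta_jM^*,
\qquad \varphi_j(\mu)=0\ \text{ otherwise},
\]
and form the formal series
$\FF_j=\sum_{(l,h)\ne(0,0)}\varphi_j(lB_0^*+hB_1^*)\,U^lV^h$, where
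$(l,h)\in\ZZ^2$.

\begin{definition}[\cite{Pel}]
The tuple $(\uu_1,\dots,\uu_m)$ is {\em semi-free} if, for every class $J$,
the series $\FF_j$ $(j\in J)$ are linearly independent over $\QQ$.
\end{definition}

\subsection{The main theorem.}

\begin{theorem}[Pellarin]\label{main}
Let $\uu_1,\dots,\uu_m$ be algebraic points of $\cD$. The numbers
$f(\uu_1),\dots,f(\uu_m)$ are algebraically independent over $\QQ$ if and only
if $(\uu_1,\dots,\uu_m)$ is semi-free. If they are dependent, then
$\sum_jc_jf(\uu_j)$ is algebraic for some rational numbers $c_j$, not all zero.
\end{theorem}

The proof applies to every choice in (\ref{data}), so it also shows that the
choice does not matter. From now on the $\uu_j$ are algebraic.

\section{Algebraic tools.}

\subsection{Normalisations.}

Replacing $(\xi_J,\beta_j)$ by $(-\xi_J,-\beta_j)$ turns $\varphi_j(\mu)$ into
$\varphi_j(-\mu)$. Replacing $(\xi_J,\alpha_j)$ by
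$(\xi_J-\gamma,\alpha_j+\beta_j\gamma)$, with $\gamma\in K$, multiplies
$\varphi_j(\mu)$ by $\ee(\mu\gamma)$. Neither change affects the linear
relations within $J$. So we may assume that $y(\xi_J)>0$, whence $\beta_j>0$,
and that all the $\xi_J$ lie in one $K$-subspace of $\CC^2$ complementary to
$K$. The lines $K\xi_J$ are then distinct. The $S$-module
\[
\Lambda=\sum_JM^*\xi_J
\]
is a free abelian group of finite rank $d$, and $\Lambda\cap K=\{0\}$.

For $\nu\in M^*$, the number $\ee(\nu\beta_j\xi_j)$ is a root of unity times a
monomial in $\uu_j$. As $\beta_jM^*$ has finite index in $M^*$, all the numbers
$\ee(\lambda)$, $\lambda\in\Lambda$, are algebraic. Fix a number field
$\LL\subset\CC$ containing them, as well as $K$ and the values of the
$\varphi_j$.

Fix an integer $N\ge1$ with $N/\beta_j\in S$ and $N\alpha_j/\beta_j\in M$ for
all $j$. The order $S$ has a unit of infinite order, and $S/NS$ is finite. So
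we can fix a unit $\eta>1$ of $S$ with $\eta'=\eta^{-1}$ and $\eta\equiv1$
modulo $NS$. Then
\begin{equation}\label{period}
\varphi_j(\mu+N\nu)=\varphi_j(\mu)=\varphi_j(\eta\mu)
\qquad(\mu\in K,\ \nu\in M^*).
\end{equation}

Call $\mu'/\mu$ the {\em slope} of $\mu\in K^\times$; it is never $0$. Let
$C(\tau)$ be the set of $\mu>0$ in $K$ with slope strictly between $0$ and
$\tau$. By (\ref{dictionary}), the condition $1\le h\le[l\theta]$ means
$\nu\in C(-1)$. By (\ref{domain}), $\Phi(z)\in\cD$ means that $y(z)+ty'(z)>0$
for $-1\le t\le0$. Taking $z=\alpha_j+\beta_j\xi_j$ and $\mu=\beta_j\nu$, we get
\begin{gather}
f(\uu_j)=\sum_{\mu\in C(\tau_j)}\varphi_j(\mu)\,\ee(\mu\xi_j),\label{value}\\
y(\xi_j)+ty'(\xi_j)>0\quad\text{for $t$ between $0$ and $\tau_j$, ends included}.
\label{positive}
\end{gather}
Here $\tau_j=-\beta_j'/\beta_j$ is the slope of the positive element
$\beta_j\delta$. Let $\varepsilon_j=\pm1$ be the sign of $\tau_j$.

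\begin{lemma}\label{descent}
For each class $J$, the series $\FF_j$ $(j\in J)$ are linearly dependent over
$\QQ$ if and only if the functions $\varphi_j$ $(j\in J)$ are linearly dependent
over $\QQ$, if and only if these functions are linearly dependent over $\CC$.
\end{lemma}

\begin{proof}
The first equivalence holds because the $\varphi_j$ vanish outside $M^*$ and
are periodic, so that omitting $\mu=0$ loses nothing. For the second, the
orthogonality of characters gives
\[
\varphi_j(\mu)=\frac1{[\beta_j^{-1}M:M]}
\sum_{x\in\beta_j^{-1}(\alpha_j+M)/M}\ee(\mu x)\qquad(\mu\in M^*).
\]
The characters $\mu\mapsto\ee(\mu x)$ of $M^*$, for $x\in K/M$, are distinct,
hence linearly independent over $\CC$. The $\varphi_j$ have rational coordinates
in this family, so they have the same rank over $\QQ$ and over $\CC$.
\end{proof}

\subsection{Formal series and rational sectors.}

Let $\cA$ be the ring of formal sums $\sum_{\lambda\in\Lambda}a_\lambda
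X^\lambda$, with $a_\lambda\in\LL$, having for each real $T$ only finitely many
non-zero terms with $y(\lambda)\le T$. It contains the ring $\LL[\Lambda]$ of
Laurent polynomials in $d$ variables, whose fraction field we denote by
$\LL(\Lambda)$.

Order $\Lambda$ lexicographically: by $y$, then by $y'$, then by the real parts
of the two coordinates. This total order is preserved by translations and by
multiplication by $\eta$. Every non-zero element of $\cA$ has a least exponent,
so $\cA$ is a domain. Let $\sigma$ be the automorphism
$X^\lambda\mapsto X^{\eta\lambda}$ of $\cA$.

\begin{lemma}\label{fixed}
The fixed field of $\sigma$ in $\Frac\cA$ is $\LL$.
\end{lemma}

\begin{proof}
Let $A/B\ne0$ be fixed, and let $a,b$ be the least exponents of $A,B$. From
$A\,\sigma B=B\,\sigma A$ we get $a+\eta b=b+\eta a$, so $a=b$. Choose
$c\in\LL$ such that $A-cB$ has no term in $X^b$. Since $(A-cB)/B$ is fixed too,
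the same argument shows that it must be zero.
\end{proof}

A {\em rational sector} is a set
$\Gamma=\{a_1\rho_1+a_2\rho_2:\ a_1,a_2\in\QQ_{>0}\}$, where the {\em edges}
$\rho_1,\rho_2\in K$ are linearly independent over $\QQ$. We also allow either
condition $a_i>0$ to be replaced by $a_i\ge0$. After scaling, the edges lie in
$NM^*$. Then $\Gamma\cap M^*$ is the disjoint union of the translates of a
finite set by the $n_1\rho_1+n_2\rho_2$, with integers $n_1,n_2\ge0$. By
(\ref{period}), summing two geometric series gives
\begin{equation}\label{sector}
\sum_{\mu\in\Gamma}\varphi_j(\mu)X^{\mu\xi_j}
=\frac{\text{an element of }\LL[\Lambda]}
{(1-X^{\rho_1\xi_j})(1-X^{\rho_2\xi_j})}.
\end{equation}
This holds in $\cA$ if $\rho_1,\rho_2>0$. It holds numerically, with
$\ee(\lambda)$ in place of $X^\lambda$, if $|\ee(\rho_i\xi_j)|<1$ for $i=1,2$;
the sum is then algebraic.

The formal version of (\ref{value}) is
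\[
F_j=\sum_{\mu\in C(\tau_j)}\varphi_j(\mu)X^{\mu\xi_j}\in\cA .
\]
By (\ref{period}), $\sigma F_j$ is the same sum taken over
$\eta C(\tau_j)=C(\eta^{-2}\tau_j)$. The complement of this set in $C(\tau_j)$
is a rational sector, with positive edges of slopes $\tau_j$ and
$\eta^{-2}\tau_j$. So (\ref{sector}) gives the functional equation
\begin{equation}\label{functional}
R_j:=F_j-\sigma F_j\in\LL(\Lambda).
\end{equation}

\subsection{Linear independence modulo rational functions.}

\begin{lemma}\label{jump}
Let $c_1,\dots,c_m\in\LL$. If $\sum_jc_jF_j\in\LL(\Lambda)$, then
$\sum_{j\in J}\varepsilon_jc_j\varphi_j=0$ for every class $J$.
\end{lemma}

\begin{proof}
Write $G=\sum_jc_jF_j=\sum_\lambda g(\lambda)X^\lambda$. The function $g$
vanishes off the finitely many lines $K\xi_J$, and on each of them
\[
g(\nu\xi_J)=\sum_{j\in J,\ \nu\in C(\tau_j)}c_j\varphi_j(\nu).
\]
Fix a class $J$, put $\xi=\xi_J$, and let $\mu\in M^*$. As $NM^*$ is a lattice
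in $\RR^2$, the coset $\mu+NM^*$ contains positive elements $\mu_+,\mu_-$ with
$\mu_+'>0>\mu_-'$. The numbers $\eta^k\mu_\pm$ stay in this coset and tend to
$+\infty$, while their conjugates tend to $0$ with sign $\pm$. We claim that
for each $\lambda\in\Lambda$ and all large $k$,
\begin{equation}\label{pair}
g(\eta^k\mu_+\xi-\lambda)-g(\eta^k\mu_-\xi-\lambda)=
\begin{cases}
\sum_{j\in J}\varepsilon_jc_j\varphi_j(\mu)&\text{if }\lambda=0,\\
0&\text{if }\lambda\ne0.
\end{cases}
\end{equation}
There are three cases.
\begin{itemize}
\item If $\lambda=0$, then for large $k$ we have $\eta^k\mu_\pm\in C(\tau_j)$
exactly when $\varepsilon_j=\pm1$, and
$\varphi_j(\eta^k\mu_\pm)=\varphi_j(\mu)$.
\item If $\lambda=\kappa\xi$ with $\kappa\in K^\times$, then for large $k$ both
numbers $\eta^k\mu_\pm-\kappa$ are positive, and their slopes tend to $0$ with
the sign of $-\kappa'$. So they lie in the same sets $C(\tau_j)$. Each
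$\varphi_j$ takes the same value at both, by (\ref{period}).
\item If $\lambda\notin K\xi$, the affine line $K\xi-\lambda$ meets each line
through the origin at most once. So both terms vanish for large $k$.
\end{itemize}
By hypothesis $BG\in\LL[\Lambda]$ for some non-zero Laurent polynomial
$B=\sum b_\lambda X^\lambda$. Multiplying by a monomial, we may assume
$b_0\ne0$. For large $k$, the coefficients of $BG$ at the two exponents
$\eta^k\mu_\pm\xi$ are zero. By (\ref{pair}), their difference is
$b_0\sum_{j\in J}\varepsilon_jc_j\varphi_j(\mu)$.
\end{proof}

\subsection{The easy half of theorem \ref{main}.}

\begin{proposition}\label{easy}
If $c_j\in\QQ$ and $\sum_{j\in J}c_j\varphi_j=0$ for a class $J$, then
$\sum_{j\in J}\varepsilon_jc_jf(\uu_j)$ is algebraic.
\end{proposition}

\begin{proof}
Let $\tau=\eta^{-2k}$ be the slope of $\eta^k$. Take $k$ so large that
$\tau<|\tau_j|$ for all $j\in J$ and $y(\xi_J)+ty'(\xi_J)>0$ for $0\le t\le\tau$.
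If $\tau_j>0$, then $C(\tau_j)$ is the disjoint union of $C(\tau)$ and a
rational sector. If $\tau_j<0$, the disjoint union of $C(\tau_j)$ and $C(\tau)$
is a rational sector. In both cases the edges are positive, with slopes $\tau$
and $\tau_j$. By (\ref{modulus}), (\ref{positive}) and (\ref{sector}), the sum
of $\varphi_j(\mu)\ee(\mu\xi_J)$ over this sector converges absolutely to an
algebraic number. Hence
\[
\varepsilon_jf(\uu_j)-\sum_{\mu\in C(\tau)}\varphi_j(\mu)\,\ee(\mu\xi_J)
\]
is algebraic. Multiply by $c_j$ and sum over $j\in J$.
\end{proof}

By lemma \ref{descent}, a tuple which is not semi-free therefore satisfies a
linear relation as in theorem \ref{main}. It remains to prove that the values
at a semi-free tuple are algebraically independent.

\section{Arithmetic tools.}

\subsection{The orbit and its heights.}

For $k\ge0$, let $x_k$ be the substitution $X^\lambda\mapsto\ee(\eta^k\lambda)$.
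Once a basis of $\Lambda$ is fixed, $x_k$ is a point of $(\LL^\times)^d$. We have
$(\sigma G)(x_k)=G(x_{k+1})$ whenever these values are defined. In particular
$F_j(x_k)$ is the subseries of (\ref{value}) indexed by $\eta^kC(\tau_j)$. By
(\ref{modulus}) and (\ref{positive}), the denominator of $R_j$ given by
(\ref{sector}) vanishes at no $x_k$.

Write $F=(F_1,\dots,F_m)$ and $R=(R_1,\dots,R_m)$, and put
\[
s_k=R(x_0)+\dots+R(x_{k-1})\in\LL^m .
\]
By (\ref{functional}),
\begin{equation}\label{telescope}
s_k+F(x_k)=(f(\uu_1),\dots,f(\uu_m))\qquad(k\ge0),
\end{equation}
and the $s_k$ are bounded in $\CC^m$.

Let $\mathrm h$ be the absolute logarithmic height. We use two elementary facts
\cite[Ch.~3]{Wal}. If a Laurent polynomial $A$ over $\LL$ has all its exponents
in $[-D,D]$, then
\begin{equation}\label{height}
\mathrm h(A(a_1,\dots,a_n))\le2D\sum_i\mathrm h(a_i)+O_A(1).
\end{equation}
If $a\in\LL^\times$, then $\log|a|\ge-[\LL:\QQ]\,\mathrm h(a)$ (Liouville's
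inequality).

Multiplication by $\eta$ on $\Lambda$ is diagonalisable with eigenvalues
$\eta^{\pm1}$, so the matrix of $\eta^k$ has entries $O(\eta^k)$. Hence the
coordinates of $x_k$, and so those of $R(x_k)$, have height $O(\eta^k)$. The
height of a sum of $k$ numbers is at most $\log k$ plus the sum of their
heights. Therefore
\begin{equation}\label{growth}
\text{all coordinates of $x_k$ and $s_k$ have height $O(\eta^k)$.}
\end{equation}

\subsection{A zero estimate for polynomials.}

\begin{lemma}\label{skolem}
If $B\in\LL[\Lambda]$ is non-zero, then $B(x_k)\ne0$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Embed $\LL$ in a finite extension $\LL_p$ of $\QQ_p$, with $p$ chosen so that the
finitely generated group $\ee(\Lambda)$ consists of $p$-adic units. In this
proof, $\log$ and $\exp$ are $p$-adic. The logarithm is a homomorphism on the
units, and its kernel consists of the roots of unity. Since
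$\eta^2-\tr(\eta)\eta+1=0$, we can write
\[
\log\ee(\eta^k\lambda)=a_\lambda\eta^k+b_\lambda\eta^{-k}\qquad(k\ge0),
\]
where $a_\lambda,b_\lambda\in\LL_p$ depend additively on $\lambda\in\Lambda$.

If $a_\lambda=b_\lambda=0$, then $\ee(\lambda)$ and $\ee(\eta\lambda)$ are roots
of unity, so $\tr\lambda$ and $\tr(\eta\lambda)$ are rational. The map
$z\mapsto(\tr z,\tr\eta z)$ is injective on $\CC^2$ and sends $K$ onto $\QQ^2$.
So $\lambda\in\Lambda\cap K=\{0\}$. Thus the pairs $(a_\lambda,b_\lambda)$ are
distinct.

Choose $q\ge1$ such that the $q$-th power of every unit of $\LL_p$ is congruent
to $1$ modulo $p^2$, and hence is the exponential of its logarithm. Take $k=n!$
with $n$ large. Then $(\eta^k-1)\Lambda\subset q\Lambda$, so
$\ee(\eta^k\lambda)/\ee(\lambda)$ is such a power, and
\[
\ee(\eta^k\lambda)=\ee(\lambda)E_\lambda(\eta^k),\qquad
E_\lambda(t)=\exp\bigl(a_\lambda(t-1)+b_\lambda(t^{-1}-1)\bigr).
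\]
Each $E_\lambda$ is a power series in $t-1$, convergent near $t=1$. The numbers
$\eta^{n!}\ne1$ tend to $1$ in $\LL_p$. If $B(x_k)=0$ for all large $k$, some
non-trivial linear combination of the $E_\lambda$ has zeros accumulating at
$1$, and is therefore the zero series.

Now take a shortest non-trivial relation $\sum r_\lambda E_\lambda=0$ with
$r_\lambda\in\LL_p(t)$, scaled so that some $r_\kappa$ equals $1$. It has another
non-zero coefficient $r_\lambda$. The operator $d/dt-(a_\kappa-b_\kappa t^{-2})$
kills $E_\kappa$ and produces a shorter relation, which must be trivial. So
\[
\frac1{r_\lambda}\frac{dr_\lambda}{dt}
=(a_\kappa-a_\lambda)-(b_\kappa-b_\lambda)t^{-2}.
\]
The logarithmic derivative of a rational function vanishes at infinity and has
only simple poles. Hence $(a_\lambda,b_\lambda)=(a_\kappa,b_\kappa)$, a
contradiction.
\end{proof}

Let $Y=(Y_1,\dots,Y_m)$ be new variables.

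\begin{proposition}\label{dense}
Suppose that $(\uu_1,\dots,\uu_m)$ is semi-free. If $A\in\LL[\Lambda][Y]$ is
non-zero, then $A(x_k,s_k)\ne0$ for infinitely many $k$.
\end{proposition}

\begin{proof}
The polynomials vanishing at $(x_k,s_k)$ for all large $k$ form an ideal $I_0$
of $\LL[\Lambda][Y]$. Suppose that $I_0\ne0$, and let $I$ be the ideal that it
generates in $\LL(\Lambda)[Y]$. By lemma \ref{skolem},
$I_0\cap\LL[\Lambda]=0$, so $I$ is proper.

Extend $\sigma$ to $(\Frac\cA)[Y]$ by $\sigma Y_j=Y_j+R_j$. For $A\in I_0$ and
large $k$,
\[
(\sigma A)(x_k,s_k)=A(x_{k+1},s_{k+1})=0 .
\]
Clearing the denominators of the $R_j$, we see that $\sigma A\in I$. Thus
$\sigma I\subset I$.

Order the monomials in $Y$ by degree, then lexicographically. Choose a non-zero
$Q\in I$ with least possible leading monomial, and with leading coefficient
$1$. Its degree $n$ is positive, since $I$ is proper. The polynomials $Q$ and
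$\sigma Q$ have the same leading term, so $\sigma Q=Q$ by minimality.

By (\ref{functional}), each $Z_j=Y_j+F_j$ is fixed by $\sigma$. If we expand $Q$
as a polynomial in the $Z_j$ over $\Frac\cA$, its coefficients are therefore
fixed too. They lie in $\LL$, by lemma \ref{fixed}. A suitable partial derivative
of $Q$ of order $n-1$ in $Y$ then has the form
\[
c_0+\sum_{j=1}^mc_j(Y_j+F_j),\qquad c_j\in\LL,\quad(c_1,\dots,c_m)\ne0 .
\]
This derivative belongs to $\LL(\Lambda)[Y]$, so $\sum_jc_jF_j\in\LL(\Lambda)$.
By lemmas \ref{jump} and \ref{descent}, the tuple is not semi-free.
\end{proof}

\section{End of the proof.}

Suppose that the tuple is semi-free and that $P(f(\uu_1),\dots,f(\uu_m))=0$ for
some non-zero polynomial $P$ over $\QQ$. We shall reach a contradiction. The
positive constants $c,c_1,\dots,c_4$ are independent of $k$ and of the
parameter $D$ below.

\subsection{Series supported in a cone.}

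Let $\|\cdot\|$ be the maximum norm in the chosen basis of $\Lambda$. For
$\mu\in M^*\cap C(\tau_j)$ we have $|\mu'|\le|\tau_j|\mu$. So
$\|\mu\xi_j\|=O(\mu)$, while $y(\mu\xi_j)=\mu y(\xi_j)$. For $c$ large enough,
the additive monoid
\[
\cC=\{\lambda\in\Lambda:\ \|\lambda\|\le c\,y(\lambda)\}
\]
therefore contains the exponents of all the $F_j$, and the corresponding convex
cone in $\Lambda\otimes\RR$ has interior points. For large $T$, the number of
$\lambda\in\cC$ with $y(\lambda)\le T$ lies between two positive constant
multiples of $T^d$.

Let $\cB\subset\cA$ be the ring of series $\sum_{\lambda\in\cC}a_\lambda
X^\lambda$ such that $\sum|a_\lambda|\exp(-y(\lambda))<\infty$. It contains the
$F_j$, whose coefficients are bounded. On $\cC$ we have
$y'(\lambda)=O(y(\lambda))$. So (\ref{modulus}) gives, for all large $k$,
\[
|\ee(\eta^k\lambda)|\le\exp\bigl(-(\eta^k+1)y(\lambda)\bigr)
\qquad\text{for all }\lambda\in\cC.
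\]
For these $k$, evaluation at $(x_k,s_k)$ is a ring homomorphism $\cB[Y]\to\CC$.
For $E\in\cB[Y]$, let $\ord E$ be the least $y(\lambda)$ such that $X^\lambda$
occurs in $E$, with $\ord0=\infty$. As the $s_k$ are bounded,
\begin{equation}\label{upper}
\ord E\ge T\quad\Longrightarrow\quad
|E(x_k,s_k)|=O_E\bigl(\exp(-T\eta^k)\bigr).
\end{equation}

\subsection{The auxiliary function.}

Put $\Pi=P(Y+F)\in\cB[Y]$. By (\ref{telescope}), $\Pi(x_k,s_k)=0$ for large
$k$. Moreover $\Pi-P(Y)$ has positive order and $P\ne0$, so multiplication by
$\Pi$ preserves $\ord$.

Let $D$ be a large integer, and consider
\[
E=A_0+A_1\Pi+\dots+A_D\Pi^D .
\]
Here each $A_i$ is an unknown $\LL$-linear combination of the monomials
$X^\lambda Y_1^{a_1}\cdots Y_m^{a_m}$ with $\lambda\in\cC$, $y(\lambda)\le D$ and
$0\le a_j\le D$. There are at least $c_1D^{d+m+1}$ unknowns. The degree of $E$
in each $Y_j$ is at most $(1+\deg P)D$. So, for large $T$, the condition
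$\ord E\ge T$ amounts to at most $c_2T^dD^m$ homogeneous linear equations over
$\LL$. If $c_2c_3^d<c_1$, we can solve them with
\[
T=c_3D^{1+1/d}
\]
and with the $A_i$ not all zero. Let $r$ be the least index with $A_r\ne0$, and
put $E^*=\sum_{i\ge r}A_i\Pi^{i-r}$. Then $\ord E^*=\ord E\ge T$, and
$E^*(x_k,s_k)=A_r(x_k,s_k)$ for large $k$.

By proposition \ref{dense}, the number $A_r(x_k,s_k)\in\LL$ is non-zero for
infinitely many $k$. The exponents of $A_r$ are $O(D)$. For these $k$,
Liouville's inequality with (\ref{height}) and (\ref{growth}) gives the lower
bound, and (\ref{upper}) gives the upper bound, in
\[
-c_4D\eta^k-O(1)\ \le\ \log|A_r(x_k,s_k)|\ \le\ -c_3D^{1+1/d}\eta^k+O(1).
\]
The terms $O(1)$ depend on $D$ but not on $k$. Letting $k\to\infty$, we obtain
$c_3D^{1/d}\le c_4$, which is false for large $D$. This proves theorem
\ref{main}. \qed

\section{Appendix: arbitrary quadratic irrationals.}

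Pellarin treats a general quadratic irrational by a continued fraction
reduction. Here it can be treated directly. The definitions of $M$, $\delta$,
$\Phi$ and semi-freeness make sense for every quadratic irrational $\theta>0$,
and (\ref{dictionary}) and (\ref{domain}) remain true, though $\delta$ may be
negative.

\begin{theorem}
With these definitions, theorem \ref{main} holds for every quadratic irrational
$\theta>0$.
\end{theorem}

\begin{proof}
The assumptions $\theta<1$ and $\theta'<-1$ were used only to ensure
$\delta>0$. So suppose that $\delta<0$. By (\ref{dictionary}), the condition
$1\le h\le[l\theta]$ now means $\nu'>0$ and $\nu+\nu'>0$. This set is the
disjoint union of $C(1)$ and a rational sector with edges $1$ and $\delta$.

By (\ref{domain}), if $\Phi(z)\in\cD$, the linear form $ay(z)+by'(z)$ is positive
at $(a,b)=(1,0)$ and at $(-1,1)$. It is then positive at every non-zero point of
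the cone that they span. By (\ref{sector}), the rational sector therefore
contributes an algebraic number to $f(\uu_j)$. Moreover, with
$\tau_j=\beta_j'/\beta_j$, the slope of $\beta_j$, we have (\ref{positive}), and
(\ref{value}) holds up to this algebraic number.

The rest of the proof applies unchanged to the sums on the right of
(\ref{value}). Adding algebraic numbers to them does not affect the conclusions.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AF1} B. Adamczewski and C. Faverjon, {\em Mahler's method in several
variables and finite automata}, arXiv:2012.08283.

\bibitem{AF2} B. Adamczewski and C. Faverjon, {\em A new proof of Nishioka's
theorem in Mahler's method}, arXiv:2210.14528.

\bibitem{Bre} E. Brechler, {\em Transcendence of multivariate Mahler functions
and algebraic relations between their values}, arXiv:2607.24877.

\bibitem{Hec} E. Hecke, {\em \"Uber analytische Funktionen und die Verteilung
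von Zahlen mod.\ eins}, Abh. Math. Sem. Hamburg 1 (1922), 54--76.

\bibitem{Kub} K. K. Kubota, {\em On the algebraic independence of holomorphic
solutions of certain functional equations and their values}, Math. Ann. 227
(1977), 9--50.

\bibitem{Lot} M. Lothaire, {\em Algebraic Combinatorics on Words}, Cambridge
University Press, 2002.

\bibitem{LP} J. H. Loxton and A. J. van der Poorten, {\em Arithmetic properties
of certain functions in several variables II}, J. Austral. Math. Soc. Ser. A 24
(1977), 393--408.

\bibitem{Mah} K. Mahler, {\em Arithmetische Eigenschaften der L\"osungen einer
Klasse von Funktionalgleichungen}, Math. Ann. 101 (1929), 342--366.

\bibitem{Mas82} D. W. Masser, {\em A vanishing theorem for power series},
Invent. Math. 67 (1982), 275--296.

\bibitem{Mas99} D. W. Masser, {\em Algebraic independence properties of the
Hecke-Mahler series}, Quart. J. Math. Oxford 50 (1999), 207--230.

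\bibitem{Nis} Ku. Nishioka, {\em Mahler Functions and Transcendence}, Lecture
Notes in Math. 1631, Springer, 1996.

\bibitem{NTT} Ku. Nishioka, T. Tanaka and Y. Tanuma, {\em Mahler method and
vanishing theorem}, arXiv:2610.23435.

\bibitem{Pel} F. Pellarin, {\em On the arithmetic properties of complex values
of Hecke-Mahler series}, arXiv:math/0407378.

\bibitem{PelCR} F. Pellarin, {\em Propri\'et\'es d'ind\'ependance alg\'ebrique
de valeurs de s\'eries de Hecke-Mahler}, C. R. Acad. Sci. Paris, Ser. I 340
(2005), 861--866.

\bibitem{PelI} F. Pellarin, {\em On the arithmetic properties of complex values
of Hecke-Mahler series I. The rank one case}, Ann. Scuola Norm. Sup. Pisa Cl.
Sci. (5) 5 (2006), 329--374.

\bibitem{Sko} Th. Skolem, {\em Ein Verfahren zur Behandlung gewisser
exponentialer Gleichungen und diophantischer Gleichungen}, C. R. 8e Congr\`es
des Math\'ematiciens Scandinaves (1934), 163--188.

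\bibitem{Wal} M. Waldschmidt, {\em Diophantine Approximation on Linear Algebraic
Groups}, Grundlehren Math. Wiss. 326, Springer, 2000.

\end{thebibliography}

\end{document}
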